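\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\AP}{\mathit{APPROX}}

\title{Prior-free Data Acquisition through Posted Prices: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of buying data from strategic individuals who arrive in random order, when their costs are unknown and spending is limited in expectation. Chen and Zheng showed that re-solving the known-cost problem on the costs seen so far is competitive within a constant factor. We give a short, self-contained proof of both of their online theorems, for the same mechanisms and the same budget schedules. The proof rests on one first-order condition for a lottery over posted prices. It needs neither a formula for the optimal rule nor a stability estimate for it.
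\begin{description}
\item[Unbiased estimators:] We recover the factor $16$ in the variance bound and reduce its last additive term. The budget constraint holds for every arrival order.
\item[Confidence intervals:] We bound the expected length by $23(1+1/n)L^*+6/\sqrt n$, where $L^*$ is the benchmark. The earlier bound was $8\sqrt{10}\,L^*+2\sqrt{10}/\sqrt n+o(1/\sqrt n)$.
\end{description}
\end{abstract}

\section{Introduction}

An analyst wants to estimate the mean of a population, and each individual must be paid at least a private cost to reveal a data point. Costs may be correlated with the data, so buying only cheap data biases the estimate. The analyst can instead buy expensive data with a small probability and give it a large weight. The design problem is to choose these probabilities, together with truthful payments, within a budget.

\citet{RS12} and \citet{CILSZ18} studied this problem with a known cost distribution. \citet{CZ19} removed that assumption. In each round, their mechanisms solve the known-cost problem on the costs reported so far and apply the solution to the next individual. Their main theorems say that, under random arrivals, this loses only a constant factor, both for the variance of an unbiased estimator and for the length of a confidence interval.

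Their analysis has several layers. It derives a closed form for the optimal rule in terms of ironed virtual costs. It then shows, by cases, that ironed virtual costs and optimal rules change little when one cost is inserted, and it passes through an intermediate mechanism that looks one step ahead. Confidence intervals require a second characterization and a second set of stability lemmas. We show that all of these steps can be dropped.

\subsection{Summary of Our Results and Techniques}

The analysis must answer two questions about a rule fitted to past costs.
\begin{enumerate}
\item Why does it not overpay the next individual?
\item Why does it not buy from that individual too rarely?
\end{enumerate}
We answer both with one observation. A truthful rule can be run by drawing $u$ uniformly from $(0,1]$ and posting a price $p(u)$. For the variance-minimizing rule on a set $T$ of $m$ costs, there is a multiplier $\mu$ such that each $p(u)$ minimizes
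\[
\frac{\#\{t\in T:t>q\}}{u^2}+\mu\,q\cdot\#\{t\in T:t\le q\}
\]
over prices $q$. A minimizer never exceeds $1/(\mu u^2)$. It follows that no report, whether or not it lies in $T$, earns more than twice the per-capita budget. This answers the first question.

For the second, hold out each individual in turn and count those who reject their price at level $u$. The cheapest of them sees at least that many rejections inside its own training set. The count is therefore controlled by the displayed objective, which we may evaluate at the price of any competing rule. Integrating over $u$ bounds the variance.

\begin{theorem}[Informal]
The online mechanism of \citet{CZ19} for unbiased estimation is truthful, individually rational and budget feasible in expectation. Up to an additive $O(1/n)$, its variance is within a constant factor of the known-cost benchmark.
\end{theorem}

For confidence intervals the mechanism may ignore expensive data. This only replaces $u$ by $\max\{u,a\}$ in the display, for a suitable floor $a$, so the same lemmas apply. The budget needs one further counting argument.

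\begin{theorem}[Informal]
The online mechanism of \citet{CZ19} for confidence intervals has the same incentive and budget properties. Up to an additive $O(1/\sqrt n)$, its expected length is within a constant factor of the known-cost benchmark.
\end{theorem}

The formal statements are Theorems~\ref{thm:unbiased} and~\ref{thm:ci}. They imply Theorems 5.1 and 5.2 of \cite{CZ19}, and they allow repeated costs. The only outside result we use is linear programming duality.

\subsection{Other Related Work}

The closest work is \cite{CZ19}, and we know of no other proof of its online theorems. The model, mechanisms, benchmarks and budget schedules are theirs. We also keep several steps of their analysis: conditioning on the set of the first $i$ arrivals, competing against a scaled benchmark, bounding the number of ignored individuals by twice the ignored mass, and the second-moment estimates for the interval length. Our contribution is the payment bound (Lemma~\ref{lem:pay}) and the leave-one-out bound (Lemma~\ref{lem:loo}), which replace their structural and stability lemmas, together with a small correction to the competitor (Lemma~\ref{lem:comp}).

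Viewing a survey mechanism as a lottery over posted prices is due to \citet{RS12}. They also take first variations in the price distribution, and they observe the square-root decay of the optimal allocation. Reading optimal mechanisms as solutions of pricing problems goes back to \citet{BR89}, building on \citet{M81}. That each level set of an optimal monotone function solves its own threshold problem is a known principle of isotonic regression \citep{BB72,JMZ19}, and Lemma~\ref{lem:foc}(i) is an instance of it. Leave-one-out averaging is classical in learning theory \citep{HLW94}.

Other work treats different models. \citet{ACHW15} buy data online for supervised learning, and \citet{LSZWH21} study the bias-variance trade-off when data leaks information about other individuals.

\subsection{Organization of the Paper}

Sections~\ref{sec:model} and~\ref{sec:prelim} give the model and the known-cost programs. Section~\ref{sec:known} states the two facts we need about their solutions. Section~\ref{sec:online} presents the online mechanisms and the theorems, and Section~\ref{sec:disc} concludes. The appendices contain the complete proofs.

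\section{Model}\label{sec:model}

There are $n$ data holders with fixed costs in $[0,\Cb]$ and fixed data in $[0,1]$. They arrive in uniformly random order, and $(c_i,z_i)$ denotes the $i$-th arrival. The analyst knows $n$, $\Cb$ and a budget $B>0$. In round $i$ she announces a purchase probability and a payment as functions of the reported cost. Data cannot be falsified. We require three properties.
\begin{description}
\item[Individual rationality:] The payment for a purchase is at least the reported cost.
\item[Truthfulness in expectation:] No false report raises a holder's expected utility.
\item[Expected budget feasibility:] The expected sum of all payments is at most $B$.
\end{description}
Variances and expected lengths are taken over the arrival order and the analyst's coins. Our bounds hold for all values of the data, and hence for the worst-case correlation with the costs.

All sets of costs are multisets. We write $C$ for the set of all $n$ costs, $S^+=S\cup\{\Cb\}$ for $S$ with one more copy of $\Cb$, and $N_S(q)=\#\{t\in S:t\le q\}$.

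\section{Preliminaries}\label{sec:prelim}

\subsection{Truthful Mechanisms as Price Lotteries}\label{sec:lottery}

A \emph{rule} is a non-increasing, left-continuous step function $x:[0,\Cb]\to[0,1]$. A \emph{price} is an element of $[0,\Cb]\cup\{-1\}$, where $-1$ stands for making no offer. For $u\in(0,1]$, let $p_x(u)$ be the largest $c$ with $x(c)\ge u$, or $-1$ if there is none. Thus $c\le p_x(u)$ exactly when $u\le x(c)$.

Posting the price $p_x(u)$ for a uniform $u$ buys from cost $c$ with probability $x(c)$. The expected payment to $c$ and the total spending on a set $T$ are
\begin{equation}\label{eq:QK}
\begin{aligned}
Q_x(c)&=\int_0^{x(c)}p_x(u)\,du=c\,x(c)+\int_c^{\Cb}x(v)\,dv,\\
K_T(x)&=\sum_{t\in T}Q_x(t)=\int_0^1p_x(u)\,N_T(p_x(u))\,du .
\end{aligned}
\end{equation}
Both are linear and monotone in $x$, and $Q_x(c)$ is non-increasing in $c$. Paying $Q_x(c)/x(c)$ on a purchase is Myerson's payment rule, which is the one used in \cite{CZ19}. It is truthful and individually rational, because a posted price is and the lottery does not depend on the report.

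Suppose $\Cb\in T$. A non-increasing function on $T$ is \emph{extended} to a rule by rounding each cost up to the next member of $T$. The extension posts only prices in $T\cup\{-1\}$. If $T$ consists of $t_1\le\dots\le t_m$, summation by parts shows that its spending is $\sum_jx(t_j)\,(jt_j-(j-1)t_{j-1})$, the virtual-cost expression of \cite{CZ19}. It is the smallest rule with the given values on $T$, and hence the cheapest. So it makes no difference whether we optimize over extensions or over all rules.

\subsection{Formulating the Programs with Known Costs}

Let $T$ be a set of $m$ costs containing $\Cb$, and let $b>0$. The program for unbiased estimation is
\[
\AP(T,b):\qquad \min_x\ \sum_{t\in T}\frac1{x(t)}\qquad\text{s.t. } K_T(x)\le b .
\]
For confidence intervals, \cite{CZ19} ignores cost $t$ with probability $U(t)$ and otherwise buys with probability $A(t)$. In the variables $w=1-U$ and $x=wA$, the program is
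\[
\AP_{CI}(T,b):\qquad \min_{x,w}\ \beta^2\sum_{t\in T}\frac{w(t)^2}{x(t)}+\frac1m\Big(\sum_{t\in T}(1-w(t))\Big)^2
\qquad\text{s.t. } K_T(x)\le b,\ \ x\le w\le1 .
\]
In both programs $x$ ranges over rules, and we read $0/0$ as $0$. Here $\beta=2\alpha/\sqrt n$ in every round, as in \cite[Appendix D.4]{CZ19}, and $\alpha>0$ is the constant determined by the confidence level. We have scaled the second objective by $m$ and substituted the worst-case data, which is $z\equiv1$ for both programs. Optimal solutions are always taken in extended form. If there are several, any fixed choice will do.

\section{Optimal Rules with Known Costs}\label{sec:known}

The following notation lets us treat the two programs together.

\begin{definition}\label{def:floor}
For an optimal solution $x$ of $\AP(T,b)$, put $w\equiv1$ and $a=0$. For an optimal solution $(x,w)$ of $\AP_{CI}(T,b)$, put
\[
M=\sum_{t\in T}(1-w(t)),\qquad a=\min\{1,\ \beta^2m/M\},
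\]
with $a=1$ if $M=0$. In both cases let $A=\max\{x,a\}$. A cost $c$ is \emph{kept} if $w(c)>1/2$ and \emph{ignored} otherwise. The \emph{offered rule} $\At$ equals $A$ on kept costs and $0$ on ignored costs.
\end{definition}

\begin{lemma}[Optimality]\label{lem:foc}
We have $x=wA$. Moreover, unless $A\equiv1$, there is $\mu>0$ with the following properties.
\begin{enumerate}
\item[(i)] For each $u\in(0,1]$, the price $p_x(u)$ maximizes $N_T(q)\big(\max\{u,a\}^{-2}-\mu q\big)$ over all prices $q$.
\item[(ii)] $\displaystyle \mu b\le\sum_{t\in T}\frac{w(t)}{A(t)}$\quad and\quad $\displaystyle\sum_{t\in T\text{ kept}}\Big(\frac1{A(t)}-1\Big)\le\mu K_T(\At)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:foc}. Since $x=wA$, the function $A$ is the purchase probability of \cite{CZ19} wherever $w>0$. Also, $w=x/\max\{x,a\}$ is non-increasing, and $c$ is kept exactly when $x(c)>a/2$. Hence $\At$ is a rule and $\At\le2x$. For $\AP$, every cost is kept and $\At=A=x$.

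\begin{lemma}[Payments]\label{lem:pay}
Suppose some cost is kept. Let $P\in T$ be the largest kept cost and let $r=N_T(P)$. For every $c\in[0,\Cb]$:
\begin{enumerate}
\item[(i)] $Q_{\At}(c)\le 2K_T(\At)/r$. This is at most $2b/m$ for $\AP$ and at most $4b/r$ for $\AP_{CI}$.
\item[(ii)] $Q_{\At}(c)\le 2aq$ for every price $q$ with $N_T(q)\ge2r$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:pay}. Part (ii) is needed only for confidence intervals.

\section{Online Mechanisms}\label{sec:online}

Both mechanisms of \cite{CZ19} follow one outline, with a parameter $\xi$.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Mechanism 1.} In round $i=1,\dots,n$:
\begin{enumerate}
\item Solve the known-cost program on $T^i=\{c_1,\dots,c_{i-1},\Cb\}$ with budget $b_i=\xi\sqrt i\,B$. Let $A^i$ and $\At^i$ be as in Definition~\ref{def:floor}.
\item Offer the rule $\At^i$ to holder $i$, with its Myerson payments.
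\item Set $Y_i=z_i/A^i(c_i)$ if the data is bought, and $Y_i=0$ otherwise.
\end{enumerate}}}
\end{center}

Passing from $x$ to $\At$ is the step in \cite{CZ19} that rounds $U$ at $1/2$. Payments are those of the rounded rule, as truthfulness requires.

\paragraph{Leaving one holder out.} Let $S=\{s_1,\dots,s_m\}$ be a set of costs and let $T_k=S^+\setminus\{s_k\}$. Solve the program on each $T_k$ with the same budget $b$, and mark the resulting objects with the subscript $k$. Call \emph{holder $k$} kept or ignored according to how the $k$-th solution treats $s_k$.

Now condition on the set of the first $i$ arrivals, let $S$ be their costs, and take $m=i$ and $b=b_i$. Each of these holders is equally likely to have come last, and if holder $k$ did, then $T^i=T_k$. So \emph{conditional expectations in round $i$ are averages over $k$}. The next lemma bounds the corresponding sums.

\begin{lemma}[Leave-one-out]\label{lem:loo}
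Let $y$ be any rule with $K_S(y)\le b$, and let $D=\sum_{k=1}^m\big(1/A_k(s_k)-1\big)$.
\begin{enumerate}
\item[(i)] For $\AP$, we have $D\le2\sum_{t\in S^+}1/y(t)-(m+1)$.
\item[(ii)] For $\AP_{CI}$, let $y\le\omega\le1$ on $S^+$ and put
\[
\Phi=\beta^2\sum_{t\in S^+}\frac{\omega(t)^2}{y(t)}+\frac1m\Big(\sum_{t\in S^+}(1-\omega(t))\Big)^2 .
\]
Then $\beta^2D\le3\Phi$, and at most $2\sqrt{m\Phi}$ holders are ignored.
\end{enumerate}
\end{lemma}

\paragraph{Choosing the competitor.} We take $y$ to be a scaled benchmark. The money that the benchmark would spend outside $S$ is used to raise the purchase probability at $\Cb$.

\begin{lemma}[Competitor]\label{lem:comp}
Let $x^*$ be a rule with $K_{C^+}(x^*)\le B$, let $S\subseteq C$ have size $i\ge1$, and let $0<\theta\le1$. The rule
\[
y=\min\Big\{1,\ \theta\Big(x^*+\frac{n+1-i}{i}\,x^*(\Cb)\Big)\Big\}
\]
satisfies $K_S(y)\le\theta B$, $\ y\ge\theta x^*$, and $y(\Cb)=\min\{1,\ \theta\frac{n+1}{i}x^*(\Cb)\}$.
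\end{lemma}

These two lemmas are proved in Appendices~\ref{app:loo} and~\ref{app:comp}.

\subsection{Unbiased Estimator}

\begin{definition}
The benchmark $A^*$ is the rule that minimizes the worst-case variance
\[
\Var^*(A^*)=\frac1{(n+1)^2}\sum_{t\in C^+}\Big(\frac1{A^*(t)}-1\Big)
\]
subject to $K_{C^+}(A^*)\le B$.
\end{definition}

\begin{theorem}\label{thm:unbiased}
Run Mechanism 1 with $\AP$ and $\xi=\frac1{4\sqrt n}$, and output $\widehat z=\frac1n\sum_iY_i$. Then (1) the mechanism is truthful and individually rational; (2) its expected spending is at most $B$, for every arrival order; and (3) $\widehat z$ is unbiased for every arrival order, and under random order
\[
\Var(\widehat z)\le16\left(\Big(1+\frac1n\Big)^2\Var^*(A^*)+\frac1n+\frac1{n^2}\right).
\]
\end{theorem}

\paragraph{Discussion:} Theorem 5.1 of \cite{CZ19} has the same bound with $1/(n\sqrt n\,A^*(\Cb))$ in place of $1/n^2$. That term is at least $1/n^2$, and it grows without bound as $A^*(\Cb)$ tends to $0$. The proof is in Appendix~\ref{app:unbiased}.

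\subsection{Confidence Interval}

\begin{definition}
The benchmark $(x^*,w^*)$ minimizes
\[
L^*=\frac{2\alpha}{n+1}\Big(\sum_{t\in C^+}\frac{w^*(t)^2}{x^*(t)}\Big)^{1/2}+\frac1{n+1}\sum_{t\in C^+}(1-w^*(t))
\]
over rules $x^*$ with $K_{C^+}(x^*)\le B$ and $x^*\le w^*\le1$.
\end{definition}

\begin{theorem}\label{thm:ci}
Let $n\ge2$, and run Mechanism 1 with $\AP_{CI}$ and $\xi=\frac1{16\sqrt n}$. Let $\widehat z$ and $\widehat\sigma^2$ be the sample mean and sample variance of $Y_1,\dots,Y_n$, and let $I$ be the number of ignored holders. Output
\[
\Big[\widehat z-\frac{\alpha}{\sqrt n}\,\widehat\sigma,\ \ \widehat z+\frac In+\frac{\alpha}{\sqrt n}\,\widehat\sigma\Big].
\]
Then (1) the mechanism is truthful and individually rational; (2) its expected spending is at most $B$; and (3) the expected length of the interval is at most
\[
23\Big(1+\frac1n\Big)L^*+\frac6{\sqrt n}.
\]
\end{theorem}

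\paragraph{Discussion:} For $n\ge11$ this is at most $8\sqrt{10}\,L^*+2\sqrt{10}/\sqrt n$, which is the bound in Theorem 5.2 of \cite{CZ19} without its $o(1/\sqrt n)$ term. Like that theorem, ours concerns incentives, budget and length. We take $\alpha$ as given and do not revisit coverage. The proof is in Appendix~\ref{app:ci}.

\section{Discussions}\label{sec:disc}

Avoiding stability also avoids a step of the original analysis that fails as stated. Lemma C.4 of \cite{CZ19} asserts that inserting a cost and doubling the budget cannot lower the optimal purchase probability at higher costs. For $b\le1$, however, $\AP(\{1\},b/2)$ buys cost $1$ with probability $b/2$, while $\AP(\{\frac12,1\},b)$ buys it with probability $2b/(3+\sqrt3)<b/2$. The proofs below show that the online theorems hold regardless.

We have not tried to optimize the constants. Our competitor is charged the whole budget $B$ on a sample of only $i$ holders, which suggests room for improvement. We do not know the best possible competitive ratio.

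\appendix

\section{Proofs for Optimal Rules with Known Costs}

\subsection{Proof of Lemma~\ref{lem:foc}}\label{app:foc}

\paragraph{The identity $x=wA$.} This is trivial for $\AP$. For $\AP_{CI}$, if $x(t)=0$ then $w(t)=0$, since the optimal value is finite. If $x(t)>0$, the derivative of the objective in $w(t)$ has the sign of $\beta^2w(t)/x(t)-M/m$. So $w(t)$ is the point of $[x(t),1]$ nearest to $x(t)M/(\beta^2m)$. This point is $\min\{1,x(t)/a\}=x(t)/A(t)$.

\paragraph{The first-order condition.} Assume $A\not\equiv1$, so that $a<1$. We claim that $x$ maximizes $\sum_{t\in T}y(t)/A(t)^2$ over rules $y$ with $K_T(y)\le b$. For $\AP$, this follows by differentiating the objective along the segment from $x$ to $y$.

For $\AP_{CI}$, pair each $y$ with $w_y=\min\{1,y/a\}$ and let $M_y=\sum_{t\in T}(1-w_y(t))$. The pair is feasible, and $w_x=w$. Since $M/m=\beta^2/a$, its objective value is
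\[
\beta^2\sum_{t\in T}\ell(y(t))+\frac{(M_y-M)^2-M^2}{m},\qquad\text{where }\ 
\ell(v)=\begin{cases}1/v,&v\ge a,\\ 2/a-v/a^2,&v\le a.\end{cases}
\]
We have $\ell'(v)=-\max\{v,a\}^{-2}$, and $(M_y-M)^2$ is of second order in $y-x$. The same differentiation proves the claim.

The claim says that $x$ solves a linear program in the values $y(t)$, $t\in T$. By duality there is $\mu\ge0$ such that $\mu K_T(x)=\mu b$ and $x$ maximizes
\[
G(y)=\sum_{t\in T}\frac{y(t)}{A(t)^2}-\mu K_T(y)
\]
over all rules. If $\mu=0$, comparison with $y\equiv1$ forces $x\equiv1$, which we excluded. So $\mu>0$.

\paragraph{Part (i).} By \eqref{eq:QK},
\[
G(y)=\int_0^1\Pi(p_y(u))\,du,\qquad\text{where }\ \Pi(q)=\sum_{t\in T,\ t\le q}A(t)^{-2}-\mu qN_T(q).
\]
Posting a single price is a rule, and $p_x$ takes each of its values with positive probability. Hence every $p=p_x(u)$ maximizes $\Pi$. Let $v=\max\{u,a\}$. Then $A(t)\ge v$ for $t\le p$, and $A(t)\le v$ for $t>p$. So $p$ also maximizes $\sum_{t\in T,\,t\le q}(v^{-2}-A(t)^{-2})$ over $q$. The sum of these two functions is $N_T(q)(v^{-2}-\mu q)$.

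\paragraph{Part (ii).} The first inequality is $G(x)\ge G(0)$. For the second, take $y=\min\{1,x+\varepsilon\At\}$ with $\varepsilon>0$ small. Then $y-x=\varepsilon\At$ wherever $x<1$, and $K_T(y)\le K_T(x)+\varepsilon K_T(\At)$. So $G(y)\le G(x)$ shows that the sum of $1/A(t)$ over kept $t\in T$ with $x(t)<1$ is at most $\mu K_T(\At)$. The remaining kept $t$ have $1/A(t)-1=0$. \qed

\subsection{Proof of Lemma~\ref{lem:pay}}\label{app:pay}

Write $Q=Q_{\At}$. The rule $\At$ posts $P$ when $u\le a$ and $p_x(u)$ when $u>a$.

Suppose first that $A\equiv1$. Then $\At$ always posts $P$, so $Q(c)\le P=K_T(\At)/r$. In (ii) we have $r<m$, hence $x\not\equiv1$ and $a=1$, and so $Q(c)\le P\le 2aq$.

Now suppose $A\not\equiv1$. The price $p_x(u)$ is $-1$ or a member of $T$. Comparing it with the price $-1$ in Lemma~\ref{lem:foc}(i) gives
\begin{equation}\label{eq:pricecap}
p_x(u)\le\frac1{\mu u^2}\qquad\text{for }u>a .
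\end{equation}

(i) For every kept $t\in T$, \eqref{eq:QK} and \eqref{eq:pricecap} give
\[
Q(c)\le Q(t)+\int_{A(t)}^1\frac{du}{\mu u^2}=Q(t)+\frac1\mu\Big(\frac1{A(t)}-1\Big).
\]
Summing over the $r$ kept members of $T$ and using Lemma~\ref{lem:foc}(ii) yields $rQ(c)\le2K_T(\At)$. Finally, $K_T(\At)\le b$ and $r=m$ for $\AP$, while $K_T(\At)\le2b$ for $\AP_{CI}$.

(ii) Since $r<m$, we have $a>0$. Put $H=1/(\mu a^2)$. For $u$ slightly above $a/2$ we have $p_x(u)=P$, so Lemma~\ref{lem:foc}(i) gives $r(H-P)\ge N_T(q)(H-q)$. If $H>q$, this implies $H\le2q-P$. If $H\le q$, the same bound holds because $P\le q$. By \eqref{eq:pricecap},
\[
Q(c)\le aP+\int_a^1\frac{du}{\mu u^2}\le a(P+H)\le2aq. \tag*{\qed}
\]

\section{Proofs for Online Mechanisms}

\subsection{Proof of Lemma~\ref{lem:loo}}\label{app:loo}

The set $T_k$ is $S$ with $s_k$ raised to $\Cb$. This has two consequences. First, $N_{T_k}\le N_S$, so $y$ is feasible for every $T_k$. Second, if $k$ is a cheapest member of a set $E$ of holders, then
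\begin{equation}\label{eq:count}
|E|\le\#\{s\in S:s\ge s_k\}=\#\{t\in T_k:t\ge s_k\}.
\end{equation}

Let $J=\{k:A_k\not\equiv1\}$. If $J$ is empty, then $D=0$ and the bounds on $D$ are trivial. Otherwise put $a=\min_{k\in J}a_k$ and $\mu=\max_{k\in J}\mu_k$. Fix $u\in(a,1]$, and let $E_u=\{k:A_k(s_k)<u\}$ and $q=p_y(u)$.

If $E_u$ is nonempty, let $k$ be a cheapest member. Then $k\in J$, $u>a_k$, and $p=p_{x_k}(u)<s_k$. By \eqref{eq:count} and then Lemma~\ref{lem:foc}(i),
\begin{align*}
\frac{|E_u|}{u^2}
&\le\frac{m-N_{T_k}(p)}{u^2}+\mu_kpN_{T_k}(p)
\le\frac{m-N_{T_k}(q)}{u^2}+\mu_kqN_{T_k}(q)\\
&\le\frac{\#\{t\in S^+:y(t)<u\}}{u^2}+\mu qN_S(q).
\end{align*}
The final bound also holds when $E_u$ is empty. Integrate it over $u\in(a,1]$, using
\[
\int_a^1\one\{v<u\}\,\frac{du}{u^2}=\frac1{\max\{v,a\}}-1 .
\]
Since $A_k(s_k)\ge a$ for every $k$, and $K_S(y)\le b$, we obtain
\begin{equation}\label{eq:loo}
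D\le\sum_{t\in S^+}\Big(\frac1{\max\{y(t),a\}}-1\Big)+\mu b .
\end{equation}

(i) Here $a=0$. For $k\in J$, Lemma~\ref{lem:foc}(ii) and the feasibility of $y$ give
\[
\mu_kb\le\sum_{t\in T_k}\frac1{A_k(t)}\le\sum_{t\in S^+}\frac1{y(t)}.
\]
Substituting this in \eqref{eq:loo} proves (i).

(ii) The pair $(y,\omega)$ is feasible for every $T_k$, so every optimal value is at most $\Phi$. Hence $M_k^2/m\le\Phi$ for all $k$, and $\beta^2\mu b\le\Phi$ by Lemma~\ref{lem:foc}(ii). Choose $k\in J$ with $a_k=a$, so that $\beta^2/a=M_k/m$, and let $M'=\sum_{t\in S^+}(1-\omega(t))$. Since $1\le\omega^2+2(1-\omega)$,
\[
\sum_{t\in S^+}\frac{\beta^2}{\max\{y(t),a\}}
\le\beta^2\sum_{t\in S^+}\frac{\omega(t)^2}{y(t)}+\frac{2M'M_k}{m}
\le\Phi+\frac{M_k^2}{m}\le2\Phi .
\]
With \eqref{eq:loo}, this gives $\beta^2D\le3\Phi$.

Finally, if some holder is ignored, let $k$ be a cheapest one. Every $t\in T_k$ with $t\ge s_k$ has $w_k(t)\le1/2$. By \eqref{eq:count}, the number of ignored holders is at most $2M_k\le2\sqrt{m\Phi}$. \qed

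\subsection{Proof of Lemma~\ref{lem:comp}}\label{app:comp}

Under $x^*$, each of the $n+1-i$ members of $C^+\setminus S$ receives at least $\Cb x^*(\Cb)$ in expectation. So $K_S(x^*)\le B-(n+1-i)\Cb x^*(\Cb)$. Adding a constant $\delta$ to a rule adds $i\Cb\delta$ to its spending on $S$. Hence $K_S(y)\le\theta B$. The other two claims are immediate. \qed

\subsection{Proof of Theorem~\ref{thm:unbiased}}\label{app:unbiased}

\paragraph{Truthfulness and individual rationality.} Each holder appears once and faces a rule that does not depend on its own report. Both properties follow from Section~\ref{sec:lottery}.

\paragraph{Expected budget feasibility.} By Lemma~\ref{lem:pay}(i), round $i$ pays at most $2b_i/i=B/(2\sqrt{ni})$ in expectation, whatever the reports are. These amounts sum to at most $B$, because $\sum_{i\le n}i^{-1/2}\le2\sqrt n$.

\paragraph{Competitive analysis.} Given the arrival order, the $Y_i$ are independent, with mean $z_i$ and variance at most $1/A^i(c_i)-1$. So $\widehat z$ is unbiased for every order, and
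\[
\Var(\widehat z)\le\frac1{n^2}\sum_{i=1}^n\E\Big[\frac1{A^i(c_i)}-1\Big].
\]
Let $S$ be the costs of the first $i$ arrivals, and let $\theta_i=\xi\sqrt i$. With $x^*=A^*$ and $w^*\equiv1$, define
\begin{equation}\label{eq:Z}
W=\sum_{t\in C^+}\frac{w^*(t)^2}{x^*(t)},\qquad
Z_i=\sum_{t\in S}\frac{w^*(t)^2}{x^*(t)}+\frac{i}{n+1}\cdot\frac{w^*(\Cb)^2}{x^*(\Cb)} .
\end{equation}
Since $S$ is a uniformly random subset of $C$ of size $i$, we have $\E Z_i\le iW/n$.

The rule $y$ of Lemma~\ref{lem:comp}, with $\theta=\theta_i$, has $\sum_{t\in S^+}1/y(t)\le1+Z_i/\theta_i$. Lemma~\ref{lem:loo}(i) therefore gives $D\le2Z_i/\theta_i$, and so
\[
\E\Big[\frac1{A^i(c_i)}-1\Big]=\frac{\E D}{i}\le\frac{2W}{n\theta_i}=\frac{8W}{\sqrt{ni}} .
\]
Summing over $i$ gives $\Var(\widehat z)\le16W/n^2$. It remains to substitute $W=(n+1)^2\Var^*(A^*)+n+1$. \qed

\subsection{Proof of Theorem~\ref{thm:ci}}\label{app:ci}

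Part (1) follows as in Appendix~\ref{app:unbiased}.

\paragraph{Expected budget feasibility.} In the setting of Lemma~\ref{lem:loo}, write $Q_k=Q_{\At_k}(s_k)$. We show that $\sum_kQ_k\le8b$. Round $i$ then pays at most $8b_i/i=B/(2\sqrt{ni})$ in expectation, and these amounts again sum to at most $B$.

Ignored holders are paid nothing. For a kept holder $k$, let $P_k$ and $r_k$ be as in Lemma~\ref{lem:pay}. Choose a kept holder $j$ with the largest $P_j$, and put $P=P_j$ and $r=r_j$. Every kept holder $k$ has $s_k\le P_k\le P$, and so $N_{T_k}(P)=N_{S^+}(P)-1=r$.

We claim that $Q_k\le8b/r$ for every kept $k$. If $r_k>r/2$, this follows from Lemma~\ref{lem:pay}(i). If $r_k\le r/2$, then
\[
M_k\ge\frac{m-r_k}{2}\ge\frac{m-r/2}{2}\ge\frac{M_j}{2},
\]
so $a_k\le2a_j$. Also $b\ge K_{T_j}(x_j)\ge rP\,x_j(P)\ge rPa_j/2$. Lemma~\ref{lem:pay}(ii) with $q=P$ now gives $Q_k\le2a_kP\le4a_jP\le8b/r$.

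At most $N_{S^+}(P)=r+1$ holders are kept, and we are done if at most $r$ are. Otherwise every member of $S^+$ up to $P$ is a kept holder. Since $P\in T_j$, some kept $k\ne j$ has $s_k=P$, and thus $r_k=r$. By Lemma~\ref{lem:pay}(i), $Q_j$ and $Q_k$ are each at most $4b/r$. The total is again at most $8b$.

\paragraph{Competitive analysis.} Define $\theta_i=\xi\sqrt i$, and define $W$ and $Z_i$ by \eqref{eq:Z} for the benchmark $(x^*,w^*)$. Let
\[
\nu=\frac1n\sum_{t\in C}(1-w^*(t)),\qquad \Lambda=\Big(1+\frac1n\Big)L^*\ \ge\ \beta\sqrt{W/n}+\nu .
\]
In round $i$, apply Lemma~\ref{lem:loo}(ii) with the rule $y$ of Lemma~\ref{lem:comp} and with $\omega=\max\{w^*,y\}$. Call the resulting value $\Phi_i$, and put $\overline\Phi=\frac1n\sum_i\E\Phi_i/i$.

Because the $Y_i$ are non-negative, $\widehat\sigma^2\le\frac1n\sum_iY_i^2$. Moreover $\E Y_i^2\le\E[1/A^i(c_i)]$. The lemma therefore gives $\beta^2\E\widehat\sigma^2\le\beta^2+3\overline\Phi$. It also shows that holder $i$ is ignored with probability at most $2\,\E\sqrt{\Phi_i/i}$. By Jensen's inequality, the expected length $L$ satisfies
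\begin{equation}\label{eq:len}
L=\beta\,\E\widehat\sigma+\frac{\E I}{n}\le\sqrt{\beta^2+3\overline\Phi}+2\sqrt{\overline\Phi}\le(2+\sqrt3)\sqrt{\overline\Phi+\beta^2/3}.
\end{equation}

Next we bound $\overline\Phi$. At each $t\in S^+$, either $\omega=y$, in which case $\omega^2/y\le1$, or $\omega=w^*>y$, in which case $y$ is not truncated at $1$. Hence, with $X_i=\sum_{t\in S}(1-w^*(t))$,
\[
\Phi_i\le\beta^2\Big(i+1+\frac{Z_i}{\theta_i}\Big)+\frac{(X_i+1)^2}{i}.
\]
Sampling without replacement gives $\E X_i=i\nu$ and $\E X_i^2\le i\nu+i^2\nu^2$. Using $3\nu/i\le31\nu^2+0.1/i^2$, we get
\[
\frac{\E\Phi_i}{i}\le2\beta^2+\frac{\beta^2W}{n\theta_i}+\nu^2+\frac{3\nu}{i}+\frac1{i^2}
\le2\beta^2+\frac{\beta^2W}{n\theta_i}+32\nu^2+\frac{1.1}{i^2}.
\]
Since $\frac1n\sum_i1/\theta_i\le32$ and $1.1\sum_ii^{-2}\le2$, averaging over $i$ yields
\begin{equation}\label{eq:Phi}
\overline\Phi\le32\Lambda^2+2\beta^2+\frac2n .
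\end{equation}

It remains to absorb $\beta$ into $\Lambda$. Let $g\in[0,1]$ be the mean of $w^*$ on $C^+$. Then $W\ge(n+1)g$, so $\Lambda\ge\beta\sqrt g+1-g\ge\min\{1,\beta\}$. If $\beta^2<2$, then $\beta^2\le2\Lambda^2$, and \eqref{eq:len} and \eqref{eq:Phi} give
\[
L\le(2+\sqrt3)\sqrt{37\Lambda^2+2/n}\le23\Lambda+\frac6{\sqrt n}.
\]
If $\beta^2\ge2$, consider a feasible solution of $\AP_{CI}$ with $h=\sum_{t\in T}w(t)>0$. Its value is at least $\beta^2h+(m-h)^2/m>m$, whereas $x=w=0$ has value $m$. So every holder is ignored, and $L=1\le\Lambda$. \qed

\end{document}
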